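\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}

\title{Smooth normal forms of light hypersurfaces and level crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1988 Arnold found formal normal forms for quadratic cones in a contact space, and asked what happens in the smooth and analytic categories. We prove that his normal forms hold smoothly, in all dimensions and for both the elliptic and the hyperbolic type. In contrast, in dimension at least five the hyperbolic class contains a continuum of distinct analytic classes. We also obtain an exact microlocal normal form for symmetric and Hermitian systems at an elliptic level crossing, where the normal forms of Braam--Duistermaat and Colin de Verdi\`ere leave a flat remainder.
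\end{abstract}

\maketitle

\section{Introduction}

The rays of a system of wave equations are the characteristics of its light hypersurface, on which the determinant of the principal symbol vanishes. For a generic symmetric system this hypersurface has conical singularities along a submanifold of codimension 3, where two eigenvalues cross and waves of different polarizations interact. The local study of these singularities was started by Arnold \cite{Ar1,Ar2}.

Let $(M,\omega)$ be a symplectic manifold and $O\in M$. We write $\{f,g\}=X_fg$, with $\{\xi,x\}=1$ when $\omega=d\xi\wedge dx$. We consider two settings at once. In the \emph{local setting} we deal with $C^\infty$ germs at $O$. In the \emph{conic setting} $M$ is the symplectization of a contact manifold $V$, with Euler field $E$ and Liouville form $\alpha=i_E\omega$. We then deal with homogeneous germs along the ray through $O$, so that symplectomorphisms of $M$ are contactomorphisms of $V$. All statements about degrees of homogeneity are to be ignored in the local setting.

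\begin{define}
A \emph{Lorentz cone} is a hypersurface $\{Q=0\}$, where
$$Q=\ell_1^2+\dots+\ell_{m-1}^2-\ell_0^2,\qquad m\geq3,$$
and the $\ell_j$ are functions of degree $1/2$ which vanish at $O$ and have independent differentials. Its singular locus is $\Sigma=\{\ell_0=\dots=\ell_{m-1}=0\}$. The cone is \emph{nondegenerate} if the matrix $(\{\ell_i,\ell_j\})$ has rank 2 at every point of $\Sigma$ and the linear part of $X_Q$ at $O$ has a nonzero eigenvalue. It is then {\bf elliptic} if this eigenvalue is imaginary, and {\bf hyperbolic} if it is real.
\end{define}

For $m=3$ the rank condition follows from the condition on the eigenvalue, which is generic. We put $\epsilon=1$ in the elliptic case and $\epsilon=-1$ in the hyperbolic case.

Here is what is known about the normal forms of these cones.

1) Arnold \cite{Ar1,Ar2} obtained the contact normal forms (\ref{eq:A1}) and (\ref{eq:A2}) below at the level of formal series. The problem of $C^\infty$ and analytic normal forms is Problem 1988-3 in \cite{ArP}. For the resulting singularities of wave fronts see \cite{Bo}.

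2) Braam and Duistermaat \cite{BD} normalized the symmetric system itself, modulo terms which are flat along $\Sigma$. See \cite{NU} for the related construction of parametrices.

3) Colin de Verdi\`ere \cite{CdV1} removed the flat terms in the hyperbolic case, in the local setting, and deduced an exact microlocal normal form for semiclassical systems. He treated Hermitian systems, for which $m=4$, in \cite{CdV2}.

4) In the elliptic case the normal forms of these papers remain formal along $\Sigma$, and as far as we know the flat terms have not been removed since.

Our main result is the following splitting theorem.

\begin{thm}\label{thm:split}
Let $\{Q=0\}$ be a smooth nondegenerate Lorentz cone. If it is conic and elliptic with $m\geq4$, assume that $\alpha$ does not vanish on $T_O\Sigma$. Then there are a smooth local symplectic splitting $M=\bbR^2_{x,\xi}\times W$ and a nonvanishing function $e$ such that
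$$eQ=x^2+\epsilon\xi^2-G,\qquad G=g_0^2-\epsilon(g_1^2+\dots+g_{m-3}^2).$$
Here the $g_j$ are independent functions on $W$ whose common zero set is coisotropic, and $x,\xi,g_j$ have degree $1/2$.
\end{thm}

It settles the smooth part of Arnold's problem:

\begin{thm}\label{thm:Arnold}
Consider a smooth nondegenerate Lorentz cone with $m=3$ in a contact manifold of dimension $2D+1$. If $D\geq2$, assume that $\Sigma$ is transverse to the contact hyperplane at $O$. Then there are smooth local coordinates in which the contact structure is $dz+\frac12\sum_{j=1}^D(p_jdq_j-q_jdp_j)=0$ and the cone is
\begin{align}
p_1^2+\epsilon q_1^2&=q_2^2&&\text{if }D\geq2,\label{eq:A1}\\
p_1^2+\epsilon q_1^2&=z^2+cz^3,\quad c\in\bbR,&&\text{if }D=1.\label{eq:A2}
\end{align}
\end{thm}

The analytic version of (\ref{eq:A1}) is false, and no countable list of normal forms can replace it:

\begin{thm}\label{thm:analytic}
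For each $D\geq2$ there is a family $\cC_\theta$, $0\leq\theta\leq1$, of real analytic cones in contact $\bbR^{2D+1}$, all smoothly equivalent to (\ref{eq:A1}) with $\epsilon=-1$, no two of which are analytically equivalent.
\end{thm}

Now let $\hat H=\Op(H+hH_1+\cdots)$ be a semiclassical Weyl operator on $\bbR^d$ with Hermitian matrix symbol, and suppose that $\dim\ker H(O)=2$. In the \emph{symmetric case} the principal symbol $H$ is real, and $\cH$ denotes the space of real symmetric forms on $\ker H(O)$. In the \emph{Hermitian case} $\cH$ is the space of Hermitian forms on $\ker H(O)$. The crossing is \emph{transversal} if the map $T_OM\to\cH$ induced by $dH(O)$ is onto. In that case $\{\det H=0\}$ is a Lorentz cone with $m=\dim\cH$, which is 3 or 4. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, $\sigma_2$ being the imaginary one.

\begin{thm}\label{thm:quantum}
Suppose that the crossing is transversal and that its cone is nondegenerate and elliptic. Then there are a unitary Fourier integral operator $\hat U$ and an elliptic matrix pseudodifferential operator $\hat A$ such that
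$$\hat A^*\hat U^*\hat H\hat U\hat A=\big(x_1\sigma_3+hD_{x_1}\sigma_1+\hat a+\hat b\,\sigma_2\big)\oplus\hat H'+O(h^\infty)$$
microlocally in a neighborhood of the origin. Here $\hat H'$ is elliptic, and $\hat a,\hat b$ are scalar self-adjoint pseudodifferential operators in the variables $x_2,\dots,x_d$ only. In the symmetric case one can take $\hat a=x_2$ and $\hat b=O(h)$.
\end{thm}

The difficulty in the elliptic case is that the linear part of $X_Q$ has no contracting direction. After blowing up $\Sigma$ and rescaling time, $X_Q$ becomes a regular motion plus a rotation of unbounded speed. We remove the rotation by a singular twist which preserves flatness. We then choose the equation of the exceptional divisor so that the remaining field contracts it, and the argument of Sternberg \cite{St} applies. Reduction to a Sternberg type problem by means of a rotation group, after normalization along the whole singular locus, is also used for Nambu structures in \cite{Zu}. The closest result on flat terms in the presence of a fast rotation is Melrose's normal form for sub-Riemannian contact Hamiltonians \cite{Me}, proved in detail in \cite{CHT} by Nelson's method of wave operators. In the hyperbolic case our argument is the classical one, and we include it to cover the conic setting.

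Section \ref{sec:split} contains the proof of Theorem \ref{thm:split}. Theorems \ref{thm:Arnold} and \ref{thm:analytic} are proved in Section \ref{sec:contact}, and Theorem \ref{thm:quantum} in Section \ref{sec:quantum}. Section \ref{sec:remarks} lists some consequences and the questions which we leave open.

\section{Proof of Theorem \ref{thm:split}}\label{sec:split}

Let $I$ be the ideal of smooth functions which vanish on $\Sigma$. \emph{Flat} means vanishing to infinite order along $\Sigma$. We write $N=x^2+\epsilon\xi^2$.

\subsection{Step 1: The quadratic part}

The linear part of $X_Q$ is an endomorphism $L$ of the conormal bundle of $\Sigma$. It is skew for the Lorentz metric in which the $d\ell_j$ are orthonormal, and it has the same kernel as $(\{\ell_i,\ell_j\})$. Since $L$ has rank 2 and is not nilpotent, the bundle is the orthogonal sum of its image and its kernel. The image is a definite plane if $\epsilon=1$, and a Lorentzian plane if $\epsilon=-1$. After a Lorentz transformation of the $\ell_j$ with smooth coefficients of degree 0, we get
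$$\pm Q=a_1^2+\epsilon a_2^2-g_0^2+\epsilon\sum_{j\geq1}g_j^2,$$
where $\{g_j,I\}\subset I$ and $\{a_2,a_1\}\neq0$. Multiply all these functions by $|\{a_2,a_1\}|^{-1/2}$ and change the sign of $a_2$ if necessary. This multiplies $Q$ by a unit and makes $\{a_2,a_1\}=1$ on $\Sigma$.

Put $x=a_1$, and define $\xi$ by $\{\xi,x\}=1$ and $\xi=0$ on $\{a_2=0\}$. Then $\xi$ has degree $1/2$ and $\xi-a_2\in I^2$. The commuting flows of $X_x$ and $X_\xi$ give a symplectic splitting $M=\bbR^2\times W$ with $W=\{x=\xi=0\}$. The derivatives of $g_j$ in $x$ and $\xi$ vanish on $\Sigma$, so $g_j-g_j|_W\in I^2$. We replace $g_j$ by $g_j|_W$.

Let $I_W$ be the ideal generated by the $g_j$ in $C^\infty(W)$. We have $\{I_W,I_W\}\subset I_W$ and, after multiplying $Q$ by a unit,
$$Q-Q_0\in I^3,\qquad Q_0:=N-G,$$
with $G$ as in the theorem. Note that
\begin{equation}\label{eq:raise}
\{G,I_W^j\}\subset I_W^{j+1}\qquad(j\geq0).
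\end{equation}

\subsection{Step 2: Formal normalization along $\Sigma$}

\begin{lemma}\label{lem:formal}
Let $F\in I^k$, $k\geq1$, have degree 1. There are $f\in I^k$ and $\delta\in I_W^k$ of degree 1, and $\lambda\in I^{\max(k-2,0)}$ of degree 0, such that
$$F\equiv\{f,Q_0\}+\lambda Q_0+\delta\pmod{I^{k+1}}.$$
\end{lemma}

\begin{proof}
Modulo $I^{k+1}$, $F$ is a sum of terms $P\phi$, where $P(x,\xi)$ is a homogeneous polynomial of degree $i\leq k$ and $\phi\in I_W^{k-i}$. The operator $\{\cdot,N\}$ is semisimple on these polynomials, and its kernel is spanned by the powers of $N$. So we may assume that $P=\{P',N\}$ or $P=N^j$. In the first case $P\phi\equiv\{P'\phi,Q_0\}$ by (\ref{eq:raise}). In the second case $P\phi=G^j\phi+Q_0\,\phi\,(N^j-G^j)/(N-G)$.
\end{proof}

For $f\in I^3$ of degree 1, let $\varphi_f$ be the time-one map of $X_f$. The Taylor series of $Q\circ\varphi_f$ along $\Sigma$ is $\sum_nX_f^nQ/n!$, and $X_f$ maps $I^j$ to $I^{j+1}$. Hence, for $f'\in I^k$ with $k\geq3$,
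$$Q\circ\varphi_{f-f'}\equiv Q\circ\varphi_f-\{f',Q_0\}\pmod{I^{k+1}}.$$
Suppose that $e\,(Q\circ\varphi_f)=N-\tilde G+F$, with $e\in1+I$, $\tilde G\in G+I_W^3$ and $F\in I^k$. By Step 1 this holds for $k=3$. Write $F\equiv\{f',Q_0\}+\lambda Q_0+\delta$ by Lemma \ref{lem:formal}. Replacing $(f,e,\tilde G)$ by $(f-f',e-\lambda,\tilde G-\delta)$ gives the same relation with $F\in I^{k+1}$.

These corrections are defined on a fixed neighborhood, and their orders along $\Sigma$ tend to infinity. By Borel's lemma there are smooth $f,e,\tilde G$ for which $F$ is flat. By the Morse lemma with parameters, $\tilde G$ has the same form as $G$ for other generators $g_j$ of $I_W$. Changing notation, we may assume from now on that
$$Q=Q_0+R,\qquad R\text{ flat}.$$

\subsection{Step 3: A lemma on vector fields}

In this step we use coordinates $(\rho,y,\sigma)$, where $\rho$ is real and $y,\sigma$ are vectors, and flatness refers to $\{\rho=0\}$. A smooth function on $\{\rho\neq0\}$ is \emph{tame} if each of its derivatives is $O(|\rho|^{-k})$ for some $k$. The product of a tame function and a flat function is flat. Consequently, a diffeomorphism of $\{\rho\neq0\}$ which preserves $\rho$, and is tame together with its inverse, takes flat functions and flat vector fields to flat ones.

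\begin{lemma}\label{lem:field}
Let $Y$ be a smooth vector field on a neighborhood $U_0$ of a compact set $K\subset\{\rho=0\}$. Suppose that $Y\rho=\kappa\rho$, where $\kappa$ is smooth and nowhere zero. Then $K$ has a neighborhood $U$ with the following properties.

(i) For every smooth $b$ on $U_0$, the equation $Y\Theta=b/\rho$ has a tame solution on $U\setminus\{\rho=0\}$.

(ii) For every smooth $c$ and flat $F$ on $U_0$, the equation $Yf+cf=F$ has a flat solution on $U$.

(iii) If $F=0$ and $\kappa^{-1}Y|y|^2\leq0$ on $\{|y|>2\}$, then this solution vanishes on $\{|y|>2\}$.
\end{lemma}

\begin{proof}
Dividing the equations by $\kappa$, we may assume that $Y\rho=\rho$. Multiply $b,c,F$ and the $(y,\sigma)$-components of $Y$ by a cutoff function $\chi\geq0$, compactly supported in $U_0$ and equal to 1 on a neighborhood $U\subset\{|\rho|<1\}$ of $K$. The flow $\varphi^s$ of $Y$ is now complete and $\rho\circ\varphi^s=e^s\rho$. By Gronwall's inequality, its derivatives of order $j\geq1$ are bounded by $C_je^{C_j|s|}$. Put
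$$\Theta=-\int_0^{-\log|\rho|}\frac b\rho\circ\varphi^s\,ds,\qquad
f=\int_{-\infty}^0\exp\Big(-\int_s^0c\circ\varphi^{s'}ds'\Big)\,F\circ\varphi^s\,ds.$$
In the first integral $e^{|s|}\leq1/|\rho|$, so $\Theta$ is tame. The derivatives of order $j$ of the second integrand are bounded by $C_{j,k}\,e^{C'_j|s|}(e^s|\rho|)^k$ for every $k$, with $C'_j$ independent of $k$. So $f$ is smooth and flat. Differentiating along the flow gives the two equations.

Under the assumptions of (iii), $|y|$ does not decrease along a backward orbit which starts in $\{|y|>2\}$. So $F$ vanishes on that orbit.
\end{proof}

\subsection{Step 4: The flat cohomological equation}

\begin{prop}\label{prop:flat}
Let $Q=Q_0+R$, with $R$ flat, on a neighborhood $U_0$ of $O$. There is a neighborhood $U$ of $O$ such that, for every flat $F$ of degree 1 on $U_0$, there are flat functions $f$ and $\lambda$, of degrees 1 and 0, with
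$$\{Q,f\}+\lambda Q=F\quad\text{on }U.$$
If $R$ and $F$ depend smoothly on a parameter $t\in[0,1]$, so do $f$ and $\lambda$.
\end{prop}

\begin{proof}
In the conic setting, choose a positive function $\tau$ of degree 1 on $W$ and restrict everything to $\{\tau=1\}$. There $\{Q,f\}=Xf+cf$, where $c=\{Q,\tau\}/\tau$ and the field $X=X_Q-cE$ is tangent to $\{\tau=1\}$. In the local setting take $\tau=1$, $E=0$ and $c=0$.

We use coordinates $(x,\xi,g,\sigma)$, where $\sigma$ consists of functions on $W$ which vanish at $O$. The parameter $t$, if present, is an additional coordinate on which $X$ acts trivially. The compact sets below are then to be multiplied by $[0,1]$.

Modulo flat terms, $c$ equals $c_0=-\{G,\tau\}/\tau\in I_W$, and $X$ equals
\begin{equation}\label{eq:X0}
X_0=X_N-\frac{c_0}2(x\partial_x+\xi\partial_\xi)+X',\qquad X'=-X_G-c_0E|_W.
\end{equation}
The field $X'$ involves only the variables $(g,\sigma)$. By (\ref{eq:raise}), $X'g_j\in I_W^2$ and $X'\sigma\in I_W$.

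Let $r^2=x^2+\xi^2+|g|^2$ and $\Omega=\{|Q_0|\leq r^2/5\}$. It is enough to find a flat $f$ with
\begin{equation}\label{eq:coh}
Xf+cf=F\quad\text{on }\Omega\text{ near }O.
\end{equation}
Indeed, $|Q|\geq r^2/10$ outside $\Omega$ near $O$, so $\lambda=(F-Xf-cf)/Q$ is then smooth and flat.

We solve (\ref{eq:coh}) in charts of the blow-up of $\Sigma$. Such a chart consists of $\sigma$, a linear form $\rho$ in $(x,\xi,g)$, and the quotients of the other normal coordinates by $\rho$. Flat functions and flat vector fields become flat along $\{\rho=0\}$ in the chart. Conversely, a function in the chart which is flat along $\{\rho=0\}$, and vanishes when the quotients are large, comes from a flat function.

\smallskip
\emph{The elliptic case.} Take
$$\rho=g_0,\qquad y=(g_1,\dots,g_{m-3})/\rho,\qquad w=(x+i\xi)/\rho.$$
The set $\Omega\setminus\Sigma$ lies in $\{|y|^2+|w|^2\leq3/2\}$. Let $K=\{\rho=0,\ \sigma=0,\ |y|^2+|w|^2\leq2\}$, and let $K'$ be its projection to the variables $(\rho,y,\sigma)$. Let $J$ be the rotation field in $w$, so that $Jw=iw$. We have $X_N=-2J$, so (\ref{eq:X0}) gives
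$$\frac{X_0}\rho=-\frac2\rho J+Y,\qquad Y=Y'+\beta\,(w\partial_w+\bar w\partial_{\bar w}).$$
Here $Y'=X'/\rho$ is a smooth vector field in $(\rho,y,\sigma)$ tangent to $\{\rho=0\}$, and $\beta$ is a smooth real function of $(\rho,y,\sigma)$. The function $c_0/\rho$ is also smooth and independent of $w$.

We claim that there is an equation $\rho_1=e^{C\psi(\sigma)}\rho$ of $\{\rho=0\}$ such that $Y'\rho_1/\rho_1$ does not vanish on $K'$. The vectors $X_{g_j}(O)$ are linearly independent and tangent to $\Sigma$. There are two cases.

Suppose first that the setting is local, or that $\alpha|_{T_O\Sigma}\neq0$. In the latter case $E$ is not symplectically orthogonal to $T_O\Sigma$, so the $X_{g_j}(O)$ remain independent modulo $E$. Hence there is a function $\psi(\sigma)$ of degree 0 with $X_{g_0}\psi=1$ and $X_{g_j}\psi=0$ at $O$ for $j\geq1$. On $K'$ we have
$$Y'\psi=-2\Big(X_{g_0}-\sum_jy_jX_{g_j}\Big)\psi=-2.$$
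Therefore $Y'\rho_1/\rho_1=Y'\rho/\rho-2C$ does not vanish on $K'$ when $C$ is large.

In the remaining case the setting is conic, $m=3$ and $\alpha|_{T_O\Sigma}=0$. Then $E(O)$ is a combination of $X_x,X_\xi,X_{g_0}$ and is tangent to $W$, so it is proportional to $X_{g_0}(O)$. Thus $\{g_0,\tau\}(O)\neq0$. Since $X'g_0=-c_0g_0/2=g_0^2\{g_0,\tau\}$, we can take $\rho_1=\rho$. This proves the claim.

By Lemma \ref{lem:field}(i), applied with the coordinate $\rho_1$, there is a tame real function $\Theta(\rho,y,\sigma)$ near $K'$ with $Y'\Theta=2/\rho$. The twist
$$T(\rho,y,\sigma,w)=(\rho,y,\sigma,e^{i\Theta}w)$$
and its inverse are tame. Moreover $(X_0/\rho)(e^{i\Theta}w)=\beta\,e^{i\Theta}w$, which means that $T_*(X_0/\rho)=Y$. So $T$ transforms (\ref{eq:coh}), divided by $\rho$, into an equation
$$(Y+Y_1)\tilde f+(c_0/\rho+c_1)\tilde f=\tilde F,$$
where $Y_1$, $c_1$ and $\tilde F$ are flat. All its coefficients are smooth across $\{\rho=0\}$, and $(Y+Y_1)\rho_1/\rho_1\neq0$ on $K$. By Lemma \ref{lem:field}(ii) it has a flat solution $\tilde f$ near $K$.

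Multiply $\tilde f\circ T$ by a function of $|y|^2+|w|^2$ which equals 1 near $[0,3/2]$ and vanishes on $[2,\infty)$. The result is a flat solution of (\ref{eq:coh}).

\smallskip
\emph{The hyperbolic case.} Put $u=x+\xi$ and $v=x-\xi$. Modulo $I^2$ we have $Xu\equiv-2u$, $Xv\equiv2v$ and $Xg_j\equiv0$. The set $\Omega\setminus\Sigma$ is covered by the open cones $\{|(v,g)|<2|u|\}$ and $\{|(u,g)|<2|v|\}$. Using a partition of unity on the unit sphere of the variables $(u,v,g)$, we write $F=F_++F_-$ on $\Omega$. Here $F_+$ and $F_-$ are flat and vanish outside the first and the second cone respectively.

In the chart $\rho=u$, $y=(v,g)/u$, the field $X$ is smooth and $X\rho=\kappa\rho$ with $\kappa=-2+O(\rho)$. Moreover $X|y|^2\geq4|y|^2+O(\rho)$. Apply Lemma \ref{lem:field}(ii) and (iii) near $\{\rho=0,\ \sigma=0,\ |y|\leq3\}$. We get a flat solution of $Xf_++cf_+=F_+$ which vanishes for $|y|>2$, and we extend it by zero. The chart $\rho=v$ gives $f_-$ in the same way, and $f=f_++f_-$ solves (\ref{eq:coh}).

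In both cases none of the neighborhoods depends on $F$.
\end{proof}

\subsection{Step 5: The path method}

Put $Q_t=Q_0+tR$. By Proposition \ref{prop:flat} there are flat $f_t,\lambda_t$ with $\{Q_t,f_t\}+\lambda_tQ_t=R$. The field $X_{f_t}$ vanishes on $\Sigma$, so its flow $\varphi_t$ is defined near $O$ for $t\in[0,1]$. We have
$$\frac d{dt}(Q_t\circ\varphi_t)=(R+\{f_t,Q_t\})\circ\varphi_t=(\lambda_t\circ\varphi_t)\,(Q_t\circ\varphi_t).$$
So $Q\circ\varphi_1$ is the product of $Q_0$ by a positive function. This finishes the proof of Theorem \ref{thm:split}. \qed

\medskip
We will also need the linear form of the theorem. It follows by iterating Lemma \ref{lem:formal}, summing the corrections by Borel's lemma, and applying Proposition \ref{prop:flat} to the flat error.

\begin{cor}\label{cor:linear}
Given a neighborhood $U_0$ of $O$, there is a smaller neighborhood on which every $F\in I$ of degree 1 defined on $U_0$ can be written as $F=\{f,Q_0\}+\lambda Q_0+\delta$, with $f,\lambda$ smooth and $\delta\in I_W$.
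\end{cor}

\section{Smooth and analytic contact normal forms}\label{sec:contact}

\subsection{Proof of Theorem \ref{thm:Arnold}}

By Theorem \ref{thm:split} the cone is $x^2+\epsilon\xi^2=g_0^2$, and $\alpha=\frac12(\xi dx-xd\xi)+\alpha|_W$.

Let $D\geq2$. As in Step 4, $X_{g_0}(O)$ is not proportional to $E$, so it is transverse to some conic hypersurface of $W$ through $O$. Define $g^*$ by $\{g^*,g_0\}=1$ and $g^*=0$ on this hypersurface. It has degree $1/2$, and we get a splitting $W=\bbR^2\times W_1$ with $W_1$ conic and symplectic. By the contact Darboux theorem,
$$\alpha|_{W_1}=\tau\Big(dz+\frac12\sum_{j\geq3}(p_jdq_j-q_jdp_j)\Big),\qquad\tau>0.$$
The functions $(p_1,q_1,p_2,q_2)=\tau^{-1/2}(x,-\xi,g^*,g_0)$ complete the required coordinate system.

Let $D=1$. Then $\alpha|_W=\tau dz$ and $g_0^2=\tau\phi(z)$, where $\phi\geq0$ has a double zero at $0$. Under an increasing change of the coordinate $z$, the function $\phi$ transforms as the coefficient of the vector field $\phi(z)\partial_z$. By a theorem of Takens \cite{Ta}, a smooth vector field on the line with a double zero is conjugate to $(\pm z^2+cz^3)\partial_z$ by an increasing smooth map. Here the sign is $+$, and we put $(p_1,q_1)=\tau^{-1/2}(x,-\xi)$. \qed

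\subsection{Proof of Theorem \ref{thm:analytic}}

Take coordinates $(z,u,v,y,\eta,\zeta)$, with $\zeta\in\bbR^{2D-4}$, and the contact form $dz-v\,du-\eta\,dy-\sum_j\zeta_{2j}d\zeta_{2j-1}$. Put $\gamma=0$ if $\theta=0$, and
$$\gamma(y)=\int_1^\infty e^{sy}\exp(-s^{1/\theta})\,ds\qquad\text{if }0<\theta\leq1.$$
This function is analytic near $0$. For $\theta>0$, Stirling's formula shows that $\gamma^{(n)}(0)$ lies between $C^{-n-1}n!^\theta$ and $C^{n+1}n!^\theta$. Put $\tilde v=v-\gamma(y)$, and let $\cC_\theta$ be the germ of
$$u\tilde v=\eta^2/2$$
at the origin of the coordinates $(z,u,\tilde v,y,\eta,\zeta)$. Its characteristic field is given on the cone by
$$\dot u=u,\quad\dot{\tilde v}=-\tilde v+\eta\gamma',\quad\dot y=-\eta,\quad\dot\eta=u\gamma',\quad\dot z=u\gamma-\eta^2/2,\quad\dot\zeta=0.$$
The eigenvalues normal to $\Sigma$ are $1,-1,0$, and $\partial_z$ is tangent to $\Sigma$. So Theorem \ref{thm:Arnold} applies to $\cC_\theta$ with $\epsilon=-1$.

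We distinguish these cones by the growth of their formal first integrals. A formal series is \emph{$\theta$-Gevrey} if its coefficients of total degree $j$ are bounded by $C^{j+1}j!^\theta$. It is standard that this class is stable under composition and inversion. Every formal function on the cone has a unique \emph{reduced} representative, in which no monomial is divisible by $u\tilde v$. The reduction preserves the Gevrey classes.

\smallskip
\emph{Formal first integrals.} For $\gamma=0$, the characteristic field acts on the coefficients of $u^k$ and $\tilde v^k$ by the operators $\pm k-\eta\partial_y-\frac12\eta^2\partial_z$. These are invertible for $k\neq0$. So the formal first integrals on $\cC_0$ are the series in $\eta$, $z-\eta y/2$ and $\zeta$. By Theorem \ref{thm:Arnold}, the ring of formal first integrals on any $\cC_\theta$ is then a power series ring on $2D-2$ generators with independent differentials.

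The series
$$P=\eta+\sum_{k\geq1}u^kP_k(y,\eta),\qquad Z=z-\frac{\eta y}2+\sum_{k\geq1}u^kZ_k(y,\eta)$$
are first integrals when $(1-\eta\partial_y)P_1=-\gamma'$, $(1-\eta\partial_y)Z_1=y\gamma'/2-\gamma$, and both sequences satisfy
\begin{equation}\label{eq:rec}
(k-\eta\partial_y)A_k=-\gamma'\,\partial_\eta A_{k-1}\qquad(k\geq2).
\end{equation}
These equations determine $P$ and $Z$. The series $P,Z,\zeta$ have independent differentials, so they generate the ring of first integrals. For $\theta>0$, the coefficient of $u\eta^n$ in $P$ is $-\gamma^{(n+1)}(0)$. Hence $P$ is not $\theta'$-Gevrey for any $\theta'<\theta$.

\smallskip
\emph{The series $P$ and $Z$ are $\theta$-Gevrey.} This is clear for $\theta=0$, so let $\theta>0$. Each of the functions $\gamma'$ and $y\gamma'/2-\gamma$ has the form $\int e^{sy}d\nu(s)$, where $\nu$ is a signed measure on $[1,\infty)$ with $\int s^nd|\nu|\leq C^{n+1}n!^\theta$. For $y\gamma'$ this is seen by an integration by parts. By (\ref{eq:rec}), both $P_k$ and $Z_k$ have the form
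$$\int e^{S_ky}B_k\,d\nu_1(s_1)\cdots d\nu_k(s_k),\qquad S_j=s_1+\dots+s_j,$$
where each $\pm\nu_j$ is one of these two measures and
$$B_1=(1-\eta S_1)^{-1},\qquad B_k=-(k-\eta S_k)^{-1}\partial_\eta B_{k-1}.$$

Let $s=\max s_j$, so that $S_j\leq js$. By induction, the series $B_k$ in $\eta$ is majorized by $2^ks^{k-1}(1-s\eta)^{1-2k}$. The coefficient of $y^l$ in $e^{S_ky}$ is at most $e^ks^l$. So the coefficient of $y^l\eta^n$ in $e^{S_ky}B_k$ is bounded by $(Cs)^j$, where $j=k+l+n$. Since $s^j\leq\sum_is_i^j$, integration gives the bound $C_1^{j+1}j!^\theta$.

\smallskip
\emph{Conclusion.} Suppose that an analytic contactomorphism takes $\cC_\theta$ to $\cC_{\theta'}$, with $\theta'<\theta$. Pull back the generators attached to $\cC_{\theta'}$. We get $\theta'$-Gevrey generators of the ring of first integrals of $\cC_\theta$. On the cone they are equal to $\Gamma(P,Z,\zeta)$, for some invertible formal map $\Gamma$.

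The series $\Gamma(P,Z,\zeta)$ does not contain $\tilde v$, so it is reduced, and hence $\theta'$-Gevrey. Setting $u=y=0$ shows that $\Gamma$ is $\theta'$-Gevrey, and so is $\Gamma^{-1}$. Therefore $P$ is $\theta'$-Gevrey, a contradiction. \qed

\section{Proof of Theorem \ref{thm:quantum}}\label{sec:quantum}

We use the standard semiclassical calculus \cite{Zw}. The passage from the dispersion relation to the system follows the scheme of \cite{BD,CdV1}.

\subsection{Step 1: The principal symbol}

Choose a constant orthonormal basis, real in the symmetric case, whose first two vectors span $\ker H(O)$. The complementary diagonal block of $\hat H$ is elliptic, and taking the Schur complement splits it off by a congruence. So we may assume that $H$ is a $2\times2$ matrix and that $H:M\to\cH$ is a submersion with $H(O)=0$.

Let $\langle\cdot,\cdot\rangle$ be the Lorentzian polar form of $\det$ on $\cH$. The congruences $H\mapsto A^*HA$ with $\det A=1$, where $A$ is real in the symmetric case, form the identity component of its orthogonal group. Their infinitesimal versions $H\mapsto B^*H+HB$ form the Lie algebra $so(\cH)$. We will use the following fact.

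\smallskip
$(*)$ If $H$ is a submersion and $\langle H,S\rangle=0$ for a smooth map $S$ to $\cH$, then $S=\Lambda H$ for a smooth map $\Lambda$ to $so(\cH)$.
\smallskip

To see this, take the components $H^i$ as coordinates and write the relation as $\sum_iS_iH^i=0$. Then $S_i=\sum_j\Lambda_{ij}H^j$, where $\Lambda_{ij}=\int_0^1t\,(\partial_jS_i-\partial_iS_j)(tH)\,dt$. This holds on any neighborhood which is star-shaped in $H$.

\begin{lemma}\label{lem:cong}
Let $H,H_0$ be germs of submersions to $\cH$ which vanish at $O$, and suppose that $\det H=e\det H_0$ with $e(O)\neq0$. Then there is a smooth invertible matrix $A$, real in the symmetric case, such that $A^*HA$ is one of $\pm H_0$, $\pm\bar H_0$.
\end{lemma}

\begin{proof}
Comparing signatures gives $e>0$, so we may rescale $H$ and assume that $e=1$. The two maps have the same zero set, and $dH(O)=L\,dH_0(O)$ for an orthogonal map $L$ of $\cH$. Every such $L$ is a congruence, possibly composed with a change of sign or with complex conjugation. So we may assume that $L=1$.

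Then $H+H_0$ is a submersion and $\langle H+H_0,H-H_0\rangle=0$. By $(*)$, $H-H_0=\Lambda(H+H_0)$, and differentiating at $O$ gives $\Lambda(O)=0$. So $H_0=(1+\Lambda)^{-1}(1-\Lambda)H$. This orthogonal transformation is close to the identity, so it lifts smoothly to a congruence.
\end{proof}

Apply Theorem \ref{thm:split} to $\det H$, write $(x_1,\xi_1)$ for $(x,\xi)$, and put
$$H_0=x_1\sigma_3+\xi_1\sigma_1+a+b\sigma_2.$$
Here $a=g_0$, while $b=g_1$ in the Hermitian case and $b=0$ in the symmetric case. Then $\det H_0=-Q_0$, so Lemma \ref{lem:cong} applies. Passing from $H_0$ to $\bar H_0$ or to $-\sigma_2H_0\sigma_2$ only changes the signs of $a$ and $b$. After such a change, $H$ is congruent to $H_0$.

Choose Darboux coordinates on $W$, with $x_2=a$ in the symmetric case. Quantize the canonical transformation and the congruence. By Egorov's theorem we may now assume that the principal symbol of $\hat H$ is $H_0$ near the origin.

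\subsection{Step 2: Lower order terms}

We claim that there is a fixed neighborhood $U$ of the origin on which every Hermitian symbol $S$, defined on $T^*\bbR^d$, can be written as
\begin{equation}\label{eq:matrix}
S=\{f,H_0\}+B^*H_0+H_0B+a'+b'\sigma_2.
\end{equation}
Here $f$ is a real function, $B$ is a complex matrix, and $a',b'$ are real functions on $W$. In the symmetric case we can moreover take $a'=0$.

Suppose first that $S$ takes values in $\cH$. By Corollary \ref{cor:linear},
$$2\langle H_0,S\rangle=\{f,\det H_0\}+\lambda\det H_0+2aa'-2bb',$$
where we take $b'=0$ in the symmetric case. So $S-\{f,H_0\}-\frac\lambda2H_0-a'-b'\sigma_2$ is orthogonal to $H_0$, and $(*)$ gives (\ref{eq:matrix}). This is all we need in the Hermitian case.

In the symmetric case $S$ also has a component $\phi\,\sigma_2$. Write $\phi=\phi|_W+x_1\phi_1+\xi_1\phi_2$. The first term goes into $b'$. The other two are absorbed in $B$, because $B^*H_0+H_0B$ equals $-2x_1\sigma_2$ for $B=i\sigma_1$ and $2\xi_1\sigma_2$ for $B=i\sigma_3$. Finally, $a'=\{f',H_0\}$ if $f'$ is a function on $W$ with $\partial_{\xi_2}f'=a'$. This proves the claim. Shrinking $U$ once, we can take $f$ and $B$ compactly supported.

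Now suppose that, for some $k\geq1$, the full symbol of $\hat H$ on $U$ is
$$H_0+\sum_{0<j<k}h^j(a_j+b_j\sigma_2)+h^kS+O(h^{k+1}),$$
where $a_j,b_j$ are functions on $W$. Solve (\ref{eq:matrix}) and put
$$\hat A_k=\exp\big(ih^{k-1}\Op(f)\big)\big(1-h^k\Op(B)\big).$$
This is an elliptic pseudodifferential operator. The symbol of $\hat A_k^*\hat H\hat A_k$ differs from that of $\hat H$ by
$$-h^k\big(\{f,H_0\}+B^*H_0+H_0B\big)+O(h^{k+1}).$$
So it has the same form on $U$, with $k+1$ in place of $k$. The product $\hat A_1\hat A_2\cdots$ converges as a formal series in $h$. Borel summation of this series and of the series $\sum h^ja_j$ and $\sum h^jb_j$ gives the theorem. \qed

\section{Final remarks}\label{sec:remarks}

The model operator in Theorem \ref{thm:quantum} commutes with
$$(x_1\sigma_3+hD_{x_1}\sigma_1)^2=x_1^2+(hD_{x_1})^2-h\sigma_2.$$
It therefore decomposes along the eigenspaces of this oscillator into systems of size at most 2 in $d-1$ variables, like a Dirac operator in a constant magnetic field. The equivalence with the model holds modulo $O(h^\infty)$ on a neighborhood of the crossing which does not depend on $h$.

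Lemma \ref{lem:cong} can also be applied on the hypersurface $\{\tau=1\}$ in the conic setting. With Theorem \ref{thm:split}, it shows that a homogeneous real symmetric $2\times2$ principal symbol with a transversal nondegenerate crossing is congruent to $\pm(x\sigma_3+\xi\sigma_1+g_0)$ or to $\pm(x+\xi\sigma_3+g_0\sigma_1)$. So no flat terms are needed in the homogeneous normal form of the principal symbol either.

When $m=3$, Theorem \ref{thm:split} also covers the points where $\Sigma$ is tangent to the contact hyperplane. These are excluded from (\ref{eq:A1}), but they occur generically as isolated points of $\Sigma$. There the theorem gives a model which depends only on one homogeneous function $g_0$ with a radial point.

We have not determined the analytic moduli of the cones. Theorem \ref{thm:analytic} only shows that there are at least continuum many classes in the hyperbolic case, and a complete set of invariants is still to be found. In the smooth category two cases remain outside our method: the points of $\Sigma$ where the type changes from elliptic to hyperbolic, and the elliptic points of Hermitian systems near which the rank of $(\{\ell_i,\ell_j\})$ is not constant.

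\begin{thebibliography}{99}

\bibitem{Ar1} V.I. Arnold, \emph{On the interior scattering of waves, defined by hyperbolic variational principles}, J. Geom. Phys. 5 (1988), 305--315.

\bibitem{Ar2} V.I. Arnold, \emph{Surfaces defined by hyperbolic equations}, Math. Notes 44 (1988), 489--497.

\bibitem{ArP} V.I. Arnold, \emph{Arnold's Problems}, Springer and PHASIS, 2004.

\bibitem{Bo} I.A. Bogaevsky, \emph{New singularities and perestroikas of fronts of linear waves}, Mosc. Math. J. 3 (2003), 807--821.

\bibitem{BD} P.J. Braam, J.J. Duistermaat, \emph{Normal forms of real symmetric systems with multiplicity}, Indag. Math. (N.S.) 4 (1993), 407--421.

\bibitem{CdV1} Y. Colin de Verdi\`ere, \emph{The level crossing problem in semi-classical analysis. I. The symmetric case}, Ann. Inst. Fourier 53 (2003), 1023--1054.

\bibitem{CdV2} Y. Colin de Verdi\`ere, \emph{The level crossing problem in semi-classical analysis. II. The Hermitian case}, Ann. Inst. Fourier 54 (2004), 1423--1441.

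\bibitem{CHT} Y. Colin de Verdi\`ere, L. Hillairet, E. Tr\'elat, \emph{Spiraling of sub-Riemannian geodesics around the Reeb flow in the 3D contact case}, arXiv:2102.12741.

\bibitem{Me} R.B. Melrose, \emph{The wave equation for a hypoelliptic operator with symplectic characteristics of codimension two}, J. Analyse Math. 44 (1984/85), 134--182.

\bibitem{NU} C.J. Nolan, G. Uhlmann, \emph{Parametrices for symmetric systems with multiplicity}, Wave Motion 44 (2007), 231--247.

\bibitem{St} S. Sternberg, \emph{On the structure of local homeomorphisms of Euclidean $n$-space, II}, Amer. J. Math. 80 (1958), 623--631.

\bibitem{Ta} F. Takens, \emph{Normal forms for certain singularities of vectorfields}, Ann. Inst. Fourier 23 (1973), no. 2, 163--195.

\bibitem{Zu} N.T. Zung, \emph{New results on the linearization of Nambu structures}, J. Math. Pures Appl. 99 (2013), 211--218.

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

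\end{thebibliography}

\end{document}
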